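\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Degree conditions for multiply intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl showed in 1981 that a regular $r$-wise intersecting family may contain a positive proportion of all subsets of $[n]$. We determine the logarithm of the largest such proportion asymptotically. As $r\to\infty$, uniformly in $n\ge r^32^r$, the largest regular $r$-wise intersecting family has size
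$$
2^{\,n-(1+o(1))2^{r+1}},
$$
so projective spaces give the correct exponent. We also prove the case $r=4$ of a conjecture of Daykin and Frankl from 1982: for every $4$-wise intersecting family of subsets of $[n]$, some element is missed by at most $2^{n-5}$ members. The proofs combine Fourier identities with entropy, following an idea of Chang.
\end{abstract}

\section{Introduction}

Write $\mathcal P_n$ for the collection of all subsets of $[n]=\{1,\ldots,n\}$. A family $\A\subseteq\mathcal P_n$ is \emph{$r$-wise $t$-intersecting} if any $r$ of its members, repetitions allowed, share at least $t$ elements. When $t=1$ we call it \emph{$r$-wise intersecting}. The \emph{degree} of an element is the number of members containing it, and $\A$ is \emph{regular} if all degrees are equal. Logarithms are to base $2$.

The largest $r$-wise intersecting families consist of all sets containing a fixed element, and it is natural to ask how much is lost when no element may be so popular. Let $r\ge3$. Ellis and Narayanan~\cite{EN} proved that a transitive automorphism group forces $|\A|=o(2^n)$. Frankston, Kahn and Narayanan~\cite{FKN} reached the same conclusion for regular families that are closed under taking supersets, and Chang~\cite{C} recently gave a short quantitative proof of their theorem.

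Regularity on its own behaves differently. Let $M(n,r)$ be the largest size of a regular $r$-wise intersecting subfamily of $\mathcal P_n$. The problem of estimating $M(n,r)$ goes back to Frankl~\cite{F81}, who used the hyperplanes of the projective space $\mathrm{PG}(r,2)$ to show that
\begin{equation}\label{eq:frankl}
M(n,r)\ge 2^{\,n-(2^{r+1}-r-2)}\qquad(n\ge2^{r+1}-1).
\end{equation}
Upper bounds of the same shape are not hard to obtain. The strongest that we can extract from earlier work comes from Shearer's lemma~\cite{CGFS}: the trace of $\A$ on the intersection of $r-2$ random members is intersecting, and this gives $\log(2^n/|\A|)\ge(1-o(1))2^{r-2}$ for regular $\A$ as $n\to\infty$. That exponent is about one eighth of the one in~\eqref{eq:frankl}. Our main result closes the gap.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $r_0$ such that, whenever $r\ge r_0$ and $n\ge r^32^r$,
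$$
(2^{r+2}-2)\,2^{\,n-2^{r+1}+1}\le M(n,r)\le 2^{\,n-(1-\eps)2^{r+1}}.
$$
In particular, $\log\bigl(2^n/M(n,r)\bigr)=(1+o(1))2^{r+1}$ as $r\to\infty$, uniformly in $n\ge r^32^r$.
\end{theorem}

Thus Frankl's construction has the right exponent. It is not exactly optimal, since the lower bound here exceeds~\eqref{eq:frankl} by a factor of almost $2$. The upper bound uses only that no degree is much larger than $|\A|/2$; see Proposition~\ref{prop:degree}.

Our second result concerns the number of members that miss the most popular element. The family of Brace and Daykin~\cite{BD}, consisting of the sets with at least $r$ elements in $[r+1]$, is $r$-wise intersecting, and every element is missed by at least $2^{n-r-1}$ of its members. Daykin and Frankl~\cite{DF} conjectured that this cannot be improved for any $r\ge3$. Their formulation is the complementary one: if no $r$ members of a family cover $[n]$, then its minimum degree is at most $2^{n-r-1}$. They proved this for $r\ge25$, and Frankl~\cite{F91} proved it for $r\ge5$. To our knowledge the cases $r=3,4$ have remained open since then; see the survey~\cite{FT}. We settle the second of them.

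\begin{theorem}\label{thm:df}
If $\A\subseteq\mathcal P_n$ is $4$-wise intersecting, then there is $i\in[n]$ such that
$$
|\{A\in\A:i\notin A\}|\le2^{n-5}.
$$
\end{theorem}

Both proofs start from the argument of Chang~\cite{C}. He turns the intersection property into an identity among Fourier coefficients, controls that identity by the coefficients on the first level, and converts information on single coordinates into a bound on $|\A|$ by subadditivity of entropy.

For Theorem~\ref{thm:df} we use the quartic version of his cubic identity. The terms on even levels now have a favourable sign, and this proves the theorem for increasing families of density at most $1/8$. A denser family has a two-element transversal by a theorem of Frankl~\cite{F91}. A sumset bound of Even-Zohar~\cite{EZ} then produces a coordinate with a small coefficient, which strengthens the quartic estimate enough to finish.

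For Theorem~\ref{thm:main} we look for $r$ members with empty intersection. Subadditivity isolates a set $J$ of at most about $\log(2^n/|\A|)$ coordinates, outside which a random member remains unpredictable. We then sample members in negatively correlated pairs. A Fourier expansion dominated by its first level shows that the coordinates outside $J$ leave the running intersection at a rate strictly faster than $1/2$ per member. Inside $J$ the rate is essentially $1/2$, and a greedy argument at the end shows that $|J|\ge(1-o(1))2^{r+1}$.

\medskip\noindent\emph{Organization.} The tools we need are in Section~\ref{sec:prelim}. Section~\ref{sec:fourier} contains the proof of Theorem~\ref{thm:df} and Section~\ref{sec:entropy} that of Theorem~\ref{thm:main}. Section~\ref{sec:remarks} describes what our arguments leave open.

\section{Preliminaries}\label{sec:prelim}

We regard sets as vectors in $\F_2^n$. We write $e_i$ for the vector of $\{i\}$, $\one$ for the vector of $[n]$, and $\mu(X)$ for the density of $X$ in the cube containing it. For $f:\F_2^n\to\mathbb R$ and $S\subseteq[n]$, put $\hat f(S)=\E[f\chi_S]$, where $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. Then $f=\sum_S\hat f(S)\chi_S$ and $\sum_S\hat f(S)^2=\E[f^2]$; see~\cite{O}. The next lemma and part (i) of the one after it are variants of lemmas in~\cite{C}.

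\begin{lemma}\label{lem:identity}
Let $k\ge2$ and let $f$ be the indicator function of $\D\subseteq\F_2^n$. If no $k$ members of $\D$, repetitions allowed, have sum $\one$, then
$$
\sum_{S\subseteq[n]}(-1)^{|S|}\hat f(S)^k=0.
$$
\end{lemma}

\begin{proof}
The product $f(x^1)\cdots f(x^{k-1})f(\one+x^1+\cdots+x^{k-1})$ vanishes identically. By orthogonality, its average over $x^1,\ldots,x^{k-1}$ equals $\sum_S\hat f(S)^k\chi_S(\one)$.
\end{proof}

A family is \emph{decreasing} if it is closed under taking subsets.

\begin{lemma}\label{lem:derivative}
Let $f$ be the indicator function of a decreasing family $\D$, and let $i\in[n]$.
\begin{enumerate}
\item[(i)] If $i\in S$, then $|\hat f(S)|\le\hat f(\{i\})$.
\item[(ii)] If $\{i\}\in\D$ and no three members of $\D$ cover $[n]$, then
$$
\sum_{S\ni i,\ |S|\text{ odd}}\hat f(S)^2=\frac14\hat f(\{i\}).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
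For $y\subseteq[n]\setminus\{i\}$ let $g(y)=\frac12\bigl(f(y)-f(y\cup\{i\})\bigr)$. This function takes values in $\{0,\frac12\}$, and $\hat g(S)=\hat f(S\cup\{i\})$ for $S\subseteq[n]\setminus\{i\}$. Part (i) is the inequality $|\hat g(S)|\le\E[g]$.

For (ii), note that $\sum_S\hat g(S)^2=\E[g^2]=\frac12\hat f(\{i\})$. The support of $g$ lies in $\D$. No two of its points are complementary in $[n]\setminus\{i\}$, since together with $\{i\}$ they would cover $[n]$. By Lemma~\ref{lem:identity}, applied to $2g$ with $k=2$, exactly half of $\sum_S\hat g(S)^2$ comes from sets of even size.
\end{proof}

The proof of Theorem~\ref{thm:df} relies on two published results.

\begin{theorem}[Frankl~\cite{F91}]\label{thm:frankl}
Every $3$-wise $3$-intersecting subfamily of $\mathcal P_n$ has at most $2^{n-3}$ members.
\end{theorem}

\begin{theorem}[Even-Zohar~\cite{EZ}]\label{thm:ez}
Let $X,Y\subseteq\F_2^n$ be nonempty, where $X$ affinely spans $\F_2^n$ and $\mu(X)\le3/4$. Let $t$ be the largest positive integer with $\mu(X)\le(t+1)2^{-t}$. If $0\le k<t$ and $w\in[-1,1]$ satisfy
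$$
\mu(Y)=2^{-t}\left(\sum_{j=0}^k\binom tj+w\binom{t-1}k\right),
$$
then
$$
\mu(X+Y)\ge2^{-t}\left(\sum_{j=0}^{k+1}\binom tj+w\binom{t-1}{k+1}\right).
$$
\end{theorem}

We need only the following case.

\begin{lemma}\label{lem:sumset}
If $X$ affinely spans $\F_2^n$, $\mu(X)>3/16$ and $\mu(Y)>1/8$, then $\mu(X+Y)>1/2$.
\end{lemma}

\begin{proof}
This is clear if $\mu(X)>1/2$. Otherwise $t\in\{3,4\}$ in Theorem~\ref{thm:ez}. The lower bound given there is a nondecreasing function of $\mu(Y)$. The value $\mu(Y)=1/8$ corresponds to $(t,k,w)=(3,0,0)$ or $(4,1,-1)$. In both cases the lower bound equals $1/2$ at this point and is strictly increasing just to its right.
\end{proof}

We write $H$ for Shannon entropy, measured in bits, and use the chain rule and subadditivity freely. The binary entropy function $h(p)=-p\log p-(1-p)\log(1-p)$ is concave, increases on $[0,\frac12]$, and satisfies Pinsker's inequality
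\begin{equation}\label{eq:pinsker}
1-h(p)\ge2\left(p-\tfrac12\right)^2.
\end{equation}
For random variables $Z_i$ and a set $T$ of indices, $Z_T$ stands for $(Z_i)_{i\in T}$. The following lemma is a form of Edmonds's greedy description of polymatroids~\cite{Ed}.

\begin{lemma}\label{lem:order}
Let $Y$ and $Z_i$, $i\in K$, be finitely many random variables with finite ranges, and suppose that $H(Z_T\mid Y)\ge\eta|T|$ for all $T\subseteq K$. For an ordering $\pi$ of $K$, let $h_i^\pi$ be the entropy of $Z_i$ conditioned on $Y$ and on the variables $Z_j$ that precede it in $\pi$. Then there is a distribution on orderings such that $\E_\pi[h_i^\pi]\ge\eta$ for every $i\in K$.
\end{lemma}

\begin{proof}
By the minimax theorem, it suffices to find, for any weights $w_i\ge0$, an ordering with $\sum_iw_ih_i^\pi\ge\eta\sum_iw_i$. Order $K$ by decreasing weight. For each $u\ge0$ the set $T_u=\{i:w_i>u\}$ is an initial segment, so the chain rule gives
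$$
\sum_iw_ih_i^\pi=\int_0^\infty H(Z_{T_u}\mid Y)\,du\ge\eta\int_0^\infty|T_u|\,du=\eta\sum_iw_i.\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{thm:df}}\label{sec:fourier}

Suppose that $\A$ is a counterexample. Adding all supersets of its members gives another counterexample, so we may assume that the family $\D$ of complements of members of $\A$ is decreasing. No four members of $\D$ cover $[n]$, and
$$
\gamma_i:=\mu(\{x\in\D:x_i=1\})>\frac1{32}\qquad\text{for every }i\in[n].
$$
In particular, $\D$ contains the empty set and every singleton.

Let $f$ be the indicator function of $\D$, and put $\alpha=\mu(\D)$ and $m=\alpha-1/16$. Then $\hat f(\{i\})=\alpha-2\gamma_i<m$. By Lemma~\ref{lem:derivative}(i),
\begin{equation}\label{eq:coeff}
|\hat f(S)|<m\qquad\text{for every nonempty }S,
\end{equation}
and in particular $m>0$. A sum of sets is contained in their union, so Lemma~\ref{lem:identity} applies with $k=2$ and $k=4$. Together with Parseval's identity, it gives
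\begin{equation}\label{eq:odd}
\sum_{|S|\text{ odd}}\hat f(S)^2=\frac\alpha2
\qquad\text{and}\qquad
\sum_{|S|\text{ odd}}\hat f(S)^4=\sum_{|S|\text{ even}}\hat f(S)^4\ge\alpha^4.
\end{equation}

\medskip\noindent\emph{Step 1: the density exceeds $1/8$.}
By~\eqref{eq:coeff} and~\eqref{eq:odd}, we have $\alpha^4<m^2\alpha/2$. In terms of $u=16\alpha>1$, this reads $u^3<8(u-1)^2$, that is,
$$
(u-2)(u^2-6u+4)<0.
$$
The second factor is negative for $1<u\le2$. Hence $u>2$ and $\alpha>1/8$.

\medskip\noindent\emph{Step 2: a coordinate with a small coefficient.}
By Step 1 and Theorem~\ref{thm:frankl}, some three members of $\A$ intersect in at most two elements. Every member of $\A$ meets this intersection. As no element lies in all members of $\A$, the intersection has exactly two elements, say $1$ and $2$. Thus no member of $\D$ contains both $1$ and $2$.

Let $\D_0,\D_1,\D_2\subseteq\F_2^{\{3,\ldots,n\}}$ be the sections of $\D$ whose traces on $\{1,2\}$ are $\varnothing$, $\{1\}$ and $\{2\}$, respectively, and let $d_0,d_1,d_2$ be their densities. We may assume that $d_1\ge d_2$. Since $\D$ is decreasing and $d_2=4\gamma_2$,
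$$
d_0\ge d_1\ge d_2>\frac18,\qquad 4\alpha=d_0+d_1+d_2.
$$
The section $\D_0$ contains $0,e_3,\ldots,e_n$, so it affinely spans its cube. If $d_0>3/16$, then by Lemma~\ref{lem:sumset} both $\D_0+\D_1$ and $\D_0+\D_2$ have density greater than $1/2$. Some point of the first set is then complementary to some point of the second. This produces four members of $\D$ with sum $\one$, which is impossible. Hence $d_0\le3/16$.

Put $\lambda=\hat f(\{1\})=(d_0-d_1+d_2)/4$. Then $d_2/4\le\lambda\le d_0/4$ and $\alpha\le3d_0/4$, so
\begin{equation}\label{eq:ranges}
\frac2{64}\le\lambda\le\frac3{64}\qquad\text{and}\qquad\frac8{64}<\alpha\le\frac9{64}.
\end{equation}

\medskip\noindent\emph{Step 3: the quartic estimate again.}
By Lemma~\ref{lem:derivative}, the odd sets containing $1$ contribute exactly $\lambda/4$ to the first sum in~\eqref{eq:odd}, and their coefficients are at most $\lambda$ in absolute value. Using~\eqref{eq:coeff} for the other odd sets, we obtain
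$$
\alpha^4\le\lambda^2\cdot\frac\lambda4+m^2\left(\frac\alpha2-\frac\lambda4\right).
$$
With $a=64\alpha$ and $\ell=64\lambda$, this becomes
\begin{equation}\label{eq:final}
16\ell\bigl((a-4)^2-\ell^2\bigr)\le G(a),\qquad\text{where }G(a)=32a(a-4)^2-a^4.
\end{equation}
By~\eqref{eq:ranges}, we have $\ell\in[2,3]$ and $x:=9-a\in[0,1]$.

On $[8,9]$ we have $G''(a)=256-12(a-8)^2>0$, while $G(8)=0$ and $G(9)=639$. Therefore $G(a)\le639-639x$. On the other hand, $(a-4)^2\ge25-10x$, and the concave function $\ell(25-\ell^2)$ is at least $42$ on $[2,3]$. The left side of~\eqref{eq:final} is thus at least
$$
16\ell(25-\ell^2)-160\ell x\ge672-480x>639-639x.
$$
This contradiction proves the theorem.\qed

\section{The entropy argument}\label{sec:entropy}

The upper bound in Theorem~\ref{thm:main} will follow from a statement in which $n$ is unrestricted.

\begin{proposition}\label{prop:degree}
For every $0<\eps<1$ there is $r_0$ with the following property. If $r\ge r_0$ and $\A\subseteq\mathcal P_n$ is an $r$-wise intersecting family with all degrees at most $(\frac12+r^{-3/2})|\A|$, then $|\A|\le2^{\,n-(1-\eps)2^{r+1}}$.
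\end{proposition}

We begin with four lemmas. In all of them $\A\subseteq\mathcal P_n$ is nonempty, $Z=(Z_1,\ldots,Z_n)$ is a uniformly random member of $\A$, and
$$
L=n-H(Z)=\log\frac{2^n}{|\A|}.
$$
We let $\theta\le1$ be a number with $\Pr(Z_i=1)\le\theta$ for every $i$, and we fix $0<\eta<1$.

\begin{lemma}\label{lem:core}
There is a partition $[n]=J\cup K$ such that $|J|\le L/(1-\eta)$ and $H(Z_T\mid Z_J)\ge\eta|T|$ for all $T\subseteq K$.
\end{lemma}

\begin{proof}
Choose $J$ to maximize $\eta|J|-H(Z_J)$. Comparing $J$ with $J\cup T$ gives the second assertion. Comparing it with the empty set gives $H(Z_J)\le\eta|J|$. By subadditivity, $n-L=H(Z)\le\eta|J|+(n-|J|)$, which is the first assertion.
\end{proof}

Fix such a partition. We sample members of $\A$ one coordinate at a time, as in Marton's coupling~\cite{M}. The input consists of an ordering $\pi$ of $K$, a \emph{trace} distributed as $Z_J$, and \emph{seeds} $U_i$, $i\in K$, that are uniform on $[0,1)$. The trace and the seeds are mutually independent. Let $X_J$ be the trace, and go through $K$ in the order $\pi$. At coordinate $i$, let $p_i$ be the conditional probability that $Z_i=1$, given that $Z$ agrees with $X$ on the coordinates already chosen. Set
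$$
X_i=1\quad\text{if and only if}\quad U_i<p_i.
$$
For every $\pi$, the resulting set $X$ has the distribution of $Z$. Moreover, $p_i$ is independent of $U_i$, and $\E[h(p_i)]=h_i^\pi$ in the notation of Lemma~\ref{lem:order} with $Y=Z_J$.

We shall correlate several samples through their seeds while keeping their traces independent. The first coupling reduces $K$, however large it is, to $O(L)$ elements on average.

\begin{lemma}\label{lem:triple}
There are uniformly distributed members $X,X',X''$ of $\A$, with mutually independent traces on $J$, such that
$$
\E|X\cap X'\cap X''\cap K|\le54L.
$$
\end{lemma}

\begin{proof}
Fix any ordering $\pi$. Use three independent traces, and the seeds $U_i$, $U_i+\frac13$ and $U_i+\frac23$, reduced modulo $1$. One of these three numbers is at least $2/3$. So if $i\in K$ lies in all three sets, then $p_i>2/3$ in one of the three samples. By Markov's inequality and~\eqref{eq:pinsker}, this has probability at most
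$$
3\Pr\left(p_i>\tfrac23\right)\le108\,\E\left[\left(p_i-\tfrac12\right)^2\right]\le54(1-h_i^\pi).
$$
Finally,
$$
\sum_{i\in K}(1-h_i^\pi)=|K|-H(Z)+H(Z_J)\le|K|-(n-L)+|J|=L.\qedhere
$$
\end{proof}

The second coupling does better than an independent pair at every coordinate of $K$. Define $\beta\in(0,\frac12)$ by $h(\beta)=\eta$.

\begin{lemma}\label{lem:pair}
There are uniformly distributed members $X,X'$ of $\A$, with independent traces on $J$, such that
$$
\Pr(i\in X\cap X')\le\theta^2(1-\beta^4)\qquad\text{for every }i\in K.
$$
\end{lemma}

\begin{proof}
Choose $\pi$ from the distribution in Lemma~\ref{lem:order}, and use it for both samples. Put $\tau=2\beta^2<1$. Let $w\in\{0,1\}^K$ be uniform, and obtain $w'$ by flipping each coordinate of $w$ independently with probability $(1+\tau)/2$. Use the seeds
$$
U_i=\frac{w_i+V_i}2,\qquad U_i'=\frac{w_i'+V_i'}2,
$$
where $V_i,V_i'$ are uniform on $[0,1)$. We take $\pi$, the pair $(w,w')$, the variables $V_i,V_i'$ and the two traces to be mutually independent.

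Fix $i\in K$, condition on $\pi$, and let $g(w)=\Pr(X_i=1\mid w)$. Given $w$ and $w'$, the two samples are independent. Also, $\E[\chi_S(w)\chi_{S'}(w')]$ equals $(-\tau)^{|S|}$ if $S=S'$ and vanishes otherwise. Hence
\begin{equation}\label{eq:expansion}
\Pr(i\in X\cap X'\mid\pi)=\E[g(w)g(w')]=\sum_{S\subseteq K}(-\tau)^{|S|}\hat g(S)^2.
\end{equation}
Here $0\le\hat g(\varnothing)\le\theta$, and $\sum_{S\ne\varnothing}\hat g(S)^2\le1/4$ because $0\le g\le1$. Since $w_i=0$ exactly when $U_i<1/2$,
$$
\hat g(\{i\})=\E\left[\min\left(p_i,\tfrac12\right)-\max\left(p_i-\tfrac12,0\right)\right]=\E[\min(p_i,1-p_i)]=:b_\pi.
$$
All terms of~\eqref{eq:expansion} with $|S|=1$ are nonpositive. Keeping only the one with $S=\{i\}$, we find that
$$
\Pr(i\in X\cap X'\mid\pi)\le\theta^2-\tau b_\pi^2+\frac{\tau^2}4.
$$
Concavity of $h$ gives $\eta\le\E_\pi[h_i^\pi]\le h(\E_\pi[b_\pi])$. Thus $\E_\pi[b_\pi]\ge\beta$, and so $\E_\pi[b_\pi^2]\ge\beta^2$. Averaging over $\pi$ yields
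$$
\Pr(i\in X\cap X')\le\theta^2-2\beta^4+\beta^4\le\theta^2(1-\beta^4).\qedhere
$$
\end{proof}

The last lemma is the familiar greedy step behind extremal properties of projective spaces; compare~\cite{F81,FF}.

\begin{lemma}\label{lem:halving}
If $R\subseteq[n]$ is nonempty and $\Pr(R\subseteq Z)>2\theta-1$, then some $A\in\A$ satisfies
$$
|A\cap R|+1\le\frac{|R|+1}2.
$$
\end{lemma}

\begin{proof}
Otherwise every member contains at least $|R|/2$ elements of $R$. Then
$$
\theta|R|\ge\E|Z\cap R|\ge\frac{|R|}2\bigl(1+\Pr(R\subseteq Z)\bigr),
$$
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Suppose that $L<(1-\eps)2^{r+1}$. Take $\theta=\frac12+r^{-3/2}$ and $\eta=\eps/2$, and choose $J,K$ as in Lemma~\ref{lem:core}. Then
$$
|J|\le\frac{1-\eps}{1-\eps/2}\,2^{r+1}\le\left(1-\frac\eps2\right)2^{r+1}.
$$
Fix a positive integer $s_0$ with $2^{-s_0-1}\le\eps/4$. Choose $s\in\{s_0,s_0+1\}$ so that $j=r-s$ is odd, and write $j=2k+3$ and $t=2^{s+1}-1$. Below, $o(1)$ refers to $r\to\infty$ with $\eps$ fixed, uniformly in $n$ and $\A$. The numbers $s$ and $t$ are bounded in terms of $\eps$, the number $\beta$ depends only on $\eps$, and $(2\theta)^r=1+o(1)$.

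Take one triple from Lemma~\ref{lem:triple} and $k$ pairs from Lemma~\ref{lem:pair}, with these $k+1$ groups mutually independent. Let $T$ be the intersection of the resulting $j$ members of $\A$. Their traces on $J$ are independent copies of $Z_J$. We make three estimates.

First, by the two coupling lemmas,
$$
\E|T\cap K|\le54L\,\theta^{2k}(1-\beta^4)^k\le54\cdot2^{s+4}(2\theta)^{r}(1-\beta^4)^k=o(1).
$$
So $T\subseteq J$ with probability $1-o(1)$.

Second, since $t\ge(1-\eps/4)2^{s+1}$,
$$
\E|T\cap J|\le|J|\theta^j\le(1+o(1))\left(1-\frac\eps2\right)2^{s+1}\le\left(1-\frac\eps4+o(1)\right)t.
$$
By Markov's inequality, $|T\cap J|<t$ with probability at least $\eps/4-o(1)$.

Third, call $R\subseteq J$ \emph{rare} if $|R|<t$ and $\Pr(R\subseteq Z)<2^{-t-1}$. There are at most $(|J|+1)^t\le2^{(r+2)t}$ rare sets, and each is contained in $T$ with probability $\Pr(R\subseteq Z)^j$. The probability that $T$ contains a rare set is therefore at most
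$$
2^{(r+2)t}\,2^{-(t+1)(r-s)}=2^{-r+2t+(t+1)s}=o(1).
$$

Consequently, for large $r$, some $r-s$ members of $\A$ have an intersection $T\subseteq J$ with $|T|<t$ that contains no rare set. Every nonempty $R\subseteq T$ then satisfies
$$
\Pr(R\subseteq Z)\ge2^{-t-1}>2r^{-3/2}=2\theta-1,
$$
again for large $r$. Starting from $R=T$, we may therefore apply Lemma~\ref{lem:halving} and replace $R$ by $A\cap R$ for as long as $R$ is nonempty. Each step at least halves $|R|+1$, and initially $|R|+1<2^{s+1}$. So $R$ is empty after at most $s$ steps. We have found at most $r$ members of $\A$ with empty intersection, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1$. Let $\A$ be a nonempty regular $r$-wise intersecting family, and let $\theta$ be the common value of $\Pr(Z_i=1)$. For the upper bound we may assume that $L\le2^{r+1}$. As in~\cite{C}, subadditivity and~\eqref{eq:pinsker} give
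$$
L\ge n(1-h(\theta))\ge2n\left(\theta-\tfrac12\right)^2.
$$
Hence $\theta-\frac12\le\sqrt{2^r/n}\le r^{-3/2}$, and Proposition~\ref{prop:degree} applies.

For the lower bound we modify Frankl's construction. Identify a subset $P\subseteq[n]$ of size $N=2^{r+1}-1$ with the points of $\mathrm{PG}(r,2)$. There are $N$ hyperplanes, each point lies on $2^r-1$ of them, and any $r$ of them have a common point. The bipartite graph joining each hyperplane to the points outside it is $2^r$-regular, so it has a perfect matching $Q\mapsto v_Q$.

Let $\mathcal B$ consist of the sets $Q$ and $Q\cup\{v_Q\}$, as $Q$ ranges over the hyperplanes. These $2N$ sets are distinct, because two hyperplanes together contain $3\cdot2^{r-1}-1>2^r$ points. Each point of $P$ lies in $2(2^r-1)+1=N$ of them. The family $\{A\subseteq[n]:A\cap P\in\mathcal B\}$ is therefore $r$-wise intersecting, and every element of $[n]$ belongs to exactly half of its members. Its size is $2N\cdot2^{n-N}$, as required.
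\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} determines the leading term of the exponent but not the exact value of $M(n,r)$. It is tempting to believe that the lower bound in the theorem is the truth when $r$ is large and $n$ is large in terms of $r$. Our argument cannot show this. It replaces $\eta$ by a gain of only $\beta^4$ per pair of members, so it needs $\beta^4r$ to be large, and the resulting error term decays slowly with $r$. An exact result would seem to require a stability theorem showing that the trace of $\A$ on $J$ resembles a projective space.

The case $r=3$ of the Daykin--Frankl conjecture remains open. For a decreasing family in which no three members cover $[n]$, Lemmas~\ref{lem:identity} and~\ref{lem:derivative}(i) give Chang's inequality $\max_i\hat f(\{i\})\ge\alpha^2/(1-\alpha)$. In the notation of Section~\ref{sec:fourier}, it follows that
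$$
\min_i\gamma_i\le\frac{\alpha(1-2\alpha)}{2(1-\alpha)}\le\frac{3-2\sqrt2}2=0.0857\ldots,
$$
whereas the conjectured bound is $1/16$. The same calculation underlies Brandt's eigenvalue bound for regular triangle-free graphs~\cite{Br}. The difficulty is that cubes of coefficients on even levels may be negative. If they could be discarded, as the fourth powers were in~\eqref{eq:odd}, we would obtain $\min_i\gamma_i\le(\alpha-2\alpha^2)/2\le1/16$. They cannot be discarded in general, as their sum over the nonempty even sets is already negative for the complements of the Brace--Daykin family.

\end{document}
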